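\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\pd}{pd}

\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Lo}{\otimes^{\mathrm{L}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\def\lra{\longrightarrow}

\begin{document}

\title[A finiteness property of local cohomology]
{A finiteness property of local cohomology over arbitrary local rings of prime characteristic}
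\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\setcounter{section}{-1}
\section{\bf Introduction}

Let $I$ be an ideal of a Noetherian ring $R$. Huneke \cite{H} asked whether the modules $H^i_I(R)$ always have finitely many associated primes. They do when $R$ is regular of prime characteristic \cite{HS}. Singh \cite{S} found a counterexample over $\mathbb{Z}$, and Katzman \cite{K} found one which is a local hypersurface over an arbitrary field.

These examples left open a weaker question, studied in \cite{HKM}: is the support of $H^i_I(R)$ closed? In prime characteristic the answer is yes for hypersurfaces, by theorems of Hochster and N\'u\~nez-Betancourt \cite{HNB} and of Katzman and Zhang \cite{KZ}, and for complete intersections of codimension two, by a theorem of Gintz and Zhang \cite{GZ}. But Bhatt and Ma \cite{BM} have now shown that the answer is no in general, even for normal local domains over any field. They ask whether local cohomology over Noetherian rings has some other finiteness property, not yet formulated.

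This paper gives such a property in prime characteristic, with no restriction on the singularities. Let $R$ be \emph{any} Noetherian local ring of prime characteristic and put
$$c=\max\{1,\ \edim R-\depth R\},$$
where $\edim$ denotes embedding dimension. We prove that, for every ideal $I$ and every integer $i$, the set
$$Z_i=\Supp H^i_I(R)\cup \Supp H^{i+1}_I(R)\cup\dots\cup\Supp H^{i+c-1}_I(R)$$
is closed. We also prove that the next module, $H^{i+c}_I(R)$, has only finitely many associated primes outside $Z_i$. The same holds for every quotient $S/J$ of a regular ring $S$ of prime characteristic, local or not, with $c$ a bound for $\pd_S S/J$, and $c$ need not be increased when one further divides by a regular sequence (Theorem \ref{main} and Corollary \ref{local}). The results of \cite{HNB}, \cite{KZ} and \cite{GZ} just quoted belong to the case $c=1$.

The number $c$ is best possible up to an error of two. For every $c\geq 4$ we construct a ring $S/J$ with $\pd_S S/J\leq c$ for which the union of $c-3$ consecutive supports is not closed (Theorem \ref{example}).

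The main step is Theorem \ref{split}. It shows that a run of $c$ vanishing local cohomology modules of $R$ always comes from a truncation of the local cohomology complex of the ambient regular ring. This replaces the vanishing by two one-sided conditions, and each of them turns out to be open. The argument needs the Frobenius map throughout. It says nothing about characteristic zero, where, as far as we know, the support question is still open for hypersurfaces.

\section{\bf Gaps in local cohomology and Frobenius powers}

In this section and the next, $S$ is a regular Noetherian ring of prime characteristic $p$, $c\geq 1$ is an integer, and $J\subset S$ is an ideal with $\pd_S S/J\leq c$. Let $f_1,\dots,f_r\in S$, with $r\geq 0$, be a regular sequence on $S/J$, and let
$$R=S/(J+(f_1,\dots,f_r)).$$
Fix an ideal $I$ of $R$, let $\fa$ be its preimage in $S$, and choose generators $x_1,\dots,x_n$ of $\fa$.

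We work in the derived category of $S$ unless we say otherwise. We write $X\in D^{<b}$ when $H^j(X)=0$ for all $j\geq b$, and define $D^{\leq b}$, $D^{>b}$ and $D^{\geq b}$ similarly. As $S$ is regular, every bounded complex of finitely generated $S$-modules is perfect.

Let $F^e$ denote base change along the $e$th power of the Frobenius map of $S$, and write $q=p^e$. The functor $F^e$ is exact \cite{Ku}, and $F^e(S/J)=S/J^{[q]}$. In particular $\pd_S S/J^{[q]}\leq c$ for all $e$.

Let $K$ be the Koszul cochain complex and $M$ the \v{C}ech complex of $S$ on $x_1,\dots,x_n$, so that
$$H^j(M\Lo R)=H^j_I(R).$$
Then $F^eK$ is the Koszul complex on $x_1^q,\dots,x_n^q$, and $M=\varinjlim F^eK$. There is a canonical isomorphism $F^eM\cong M$, and it identifies the natural map $u_e\colon F^eK\to M$ with $F^e(u_0)$.

For a complex $X$ and an integer $m$, let $X_{<m}$ be the subcomplex
$$\cdots\lra X^{m-2}\lra \ker(X^{m-1}\to X^m)\lra 0,$$
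and let $X_{\geq m}=X/X_{<m}$. These carry the cohomology of $X$ in degrees $<m$ and $\geq m$ respectively. Both operations commute with $F^e$, with direct limits and with localisation. Hence the description of $M$ in terms of $K$ applies equally to $M_{<m}$ in terms of $K_{<m}$, and to $M_{\geq m}$ in terms of $K_{\geq m}$.

We shall use the derived $J$-adic completion functor of \cite{GM} and \cite{AJL}, namely
$$\Lambda X=\RHom_S(C,X),\qquad\text{where } C=\RG_J(S).$$

\bigskip
\begin{lem}\label{completion}
Let $X$ be a complex of $S$-modules.
\begin{itemize}
\item[(i)] If $X\in D^{\leq b}$ then $\Lambda X\in D^{\leq b}$. If $X\in D^{>b}$ then $\Lambda X\in D^{>b-c}$.
\item[(ii)] $\Lambda\RG_J X\cong\Lambda X$ and $\RHom_S(S/J,\Lambda X)\cong\RHom_S(S/J,X)$.
\end{itemize}
\end{lem}
\begin{proof}
The Frobenius powers of $J$ are cofinal with its ordinary powers, so $C$ is the homotopy colimit of the perfect complexes $\RHom_S(S/J^{[q]},S)$. Thus $\Lambda X$ is the homotopy limit of the complexes $X_e=X\Lo S/J^{[q]}$, and there are exact sequences
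$$0\lra {\varprojlim}^1 H^{j-1}(X_e)\lra H^j(\Lambda X)\lra\varprojlim H^j(X_e)\lra 0 .$$
If $X\in D^{\leq b}$ then $X_e\in D^{\leq b}$, and the modules $H^b(X_e)=H^b(X)/J^{[q]}H^b(X)$ form a surjective system, whose ${\varprojlim}^1$ vanishes. If $X\in D^{>b}$ then $X_e\in D^{>b-c}$, because $\pd_S S/J^{[q]}\leq c$. This proves (i).

The cone of $\RG_JX\to X$ is built from finitely many complexes of the form $X_g$ with $g\in J$, and $\RHom_S(C,X_g)=0$ because $C_g$ is acyclic. This gives the first isomorphism in (ii). The second follows by adjunction from $C\Lo S/J\cong S/J$.
\end{proof}

\bigskip
\begin{thm}\label{split}
Let $i$ be an integer and put $m=i+c+r$. The following are equivalent.
\begin{itemize}
\item[(i)] $H^j_I(R)=0$ for $i\leq j<i+c$.
\item[(ii)] $M_{<m}\Lo R\in D^{<i}$ and $M_{\geq m}\Lo R\in D^{\geq i+c}$.
\end{itemize}
When they hold, $H^j_I(R)\cong H^j(M_{\geq m}\Lo R)$ for all $j\geq i$.
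\end{thm}
\begin{proof}
The long exact sequence of the triangle
\begin{equation}\label{triangle}
M_{<m}\Lo R\lra M\Lo R\lra M_{\geq m}\Lo R
\end{equation}
shows that (ii) implies both (i) and the last assertion. We prove that (i) implies (ii) by induction on $r$.

Suppose first that $r=0$, so that $R=S/J$ and $m=i+c$. Since $F^e$ is exact and $F^eM\cong M$,
$$H^j(M\Lo S/J^{[q]})\cong F^eH^j(M\Lo S/J)=0\qquad (i\leq j<m,\ e\geq 0).$$
Let $E$ be an injective cogenerator of the category of $S$-modules and write $X^\vee=\Hom_S(X,E)$. Put $Y=\RG_J(M^\vee)$. Then
$$H^j(Y)=\varinjlim_e H^j\RHom_S(S/J^{[q]},M^\vee)=\varinjlim_e H^{-j}(M\Lo S/J^{[q]})^\vee ,$$
so $H^j(Y)=0$ for $-m<j\leq -i$. Truncating $Y$ therefore gives a triangle
$$Y'\lra Y\lra Y''\qquad\text{with } Y'\in D^{\leq -m}\text{ and } Y''\in D^{>-i}.$$

Because $J\subset\fa$ we have $C\Lo M\cong M$. By Lemma \ref{completion}(ii) and adjunction,
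$$\Lambda Y\cong\Lambda(M^\vee)\cong(C\Lo M)^\vee\cong M^\vee .$$
So applying $\Lambda$ produces a triangle
$$\Lambda Y'\lra M^\vee\lra\Lambda Y'' .$$
By Lemma \ref{completion}(i), $\Lambda Y'\in D^{\leq -m}$ and $\Lambda Y''\in D^{>-i-c}=D^{>-m}$. These two ranges do not overlap; this is the point at which the length of the gap is needed. A triangle with these properties is isomorphic to the truncation triangle of $M^\vee$, and hence
$$\Lambda Y''\cong (M_{<m})^\vee .$$
Using Lemma \ref{completion}(ii) once more we obtain
$$(M_{<m}\Lo R)^\vee\cong\RHom_S(R,\Lambda Y'')\cong\RHom_S(R,Y'')\in D^{>-i}.$$
As $E$ is a cogenerator, $M_{<m}\Lo R\in D^{<i}$.

Now \eqref{triangle} shows that $H^j(M_{\geq m}\Lo R)\cong H^j_I(R)=0$ for $i\leq j<m$. The same module vanishes for $j<i$, because $\pd_S R\leq c$ and $m-c=i$. This completes the case $r=0$.

Suppose now that $r>0$, and let $R'=S/(J+(f_1,\dots,f_{r-1}))$. For every complex $X$ there is a triangle
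\begin{equation}\label{section}
X\Lo R'\stackrel{f_r}{\lra}X\Lo R'\lra X\Lo R .
\end{equation}
Take $X=M$. By (i), $f_r$ acts injectively on $H^{j+1}_{\fa}(R')$ for $i\leq j<i+c$. Each element of these modules is killed by a power of $f_r\in\fa$, so they vanish. The induction hypothesis applies to $R'$, with $i+1$ in place of $i$ and with the same $m$, and gives
$$M_{<m}\Lo R'\in D^{\leq i}\qquad\text{and}\qquad M_{\geq m}\Lo R'\in D^{\geq i+c+1}.$$
By \eqref{section}, $M_{<m}\Lo R\in D^{\leq i}$ and $M_{\geq m}\Lo R\in D^{\geq i+c}$. In particular $H^{i-1}(M_{\geq m}\Lo R)=0$, so by \eqref{triangle} the module $H^i(M_{<m}\Lo R)$ embeds in $H^i_I(R)=0$. Thus $M_{<m}\Lo R\in D^{<i}$.
\end{proof}

The implication from (i) to (ii) has no analogue for shorter gaps. Let $k$ be a field, let $c\geq 2$, and let $R$ be the quotient of $S=k[x_0,\dots,x_c,y_0,\dots,y_c]$ by the $2\times 2$ minors of the matrix with rows $x$ and $y$. Then $\pd_S R=c$. For $I=(x_0,\dots,x_c)$, the complement of $V(I)$ in $\Spec R$ is $(\mathbb{A}^{c+1}\setminus 0)\times\mathbb{A}^1$, so $H^j_I(R)$ is non-zero exactly for $j=1$ and $j=c+1$. No truncation of $M$ separates these two modules, since $M$ has cohomology in one degree only.

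\section{\bf The supports}

We now show that each of the two conditions in Theorem \ref{split}(ii) is open. The first lemma is a version for complexes of the Frobenius argument used for hypersurfaces in \cite{HNB} and \cite{KZ}.

\bigskip
\begin{lem}\label{top}
For all integers $m$ and $i$, the set of $\fp\in\Spec R$ with $(M_{<m}\Lo R)_\fp\in D^{<i}$ is open.
\end{lem}
\begin{proof}
Write $P=K_{<m}$ and $X=M_{<m}\Lo R$, and regard $X$ as an object of the derived category of $R$. Suppose that $X_\fp\in D^{<i}$, and consider the composite
$$\alpha\colon P\Lo R\stackrel{u_0}{\lra}X\lra X_{\geq i}.$$
The complex $P\Lo R$ is perfect over $R$, so morphisms out of it commute with localisation. The target of $\alpha$ is acyclic at $\fp$. Hence $\alpha$ becomes zero after inverting one element of $S$ whose image is not in $\fp$. We invert this element, and show that then $X\in D^{<i}$.

Since $\alpha=0$, the map $u_0\colon P\Lo R\to X$ factors through $X_{<i}$. Let $\Phi^e$ denote derived base change along the $e$th power of the Frobenius map of $R$. It preserves $D^{<i}$. The Frobenius maps of $S$ and $R$ are compatible, so $\Phi^e(Q\Lo R)\cong F^eQ\Lo R$, naturally in the complex $Q$. Applying $\Phi^e$ to our factorisation therefore shows that
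$$u_e\colon F^eP\Lo R\lra F^e(M_{<m})\Lo R\cong X$$
factors through $\Phi^e(X_{<i})\in D^{<i}$. So $u_e$ induces the zero map on $H^j$ for every $j\geq i$ and every $e$. But $H^j(X)=\varinjlim H^j(F^eP\Lo R)$, and hence $H^j(X)=0$ for $j\geq i$.
\end{proof}

For the second condition we use depth for complexes (see \cite{I}). For a bounded complex $X$ and $\fq\in\Spec S$, with residue field $\kappa(\fq)$, let
$$\depth_\fq X=\inf\{j:\ \Ext^j_{S_\fq}(\kappa(\fq),X_\fq)\neq 0\}.$$
The following facts will be needed.
\begin{itemize}
\item[(a)] If $X_\fq\in D^{\geq b}$, then $\depth_\fq X\geq b$ and
$$\Ext^b_{S_\fq}(\kappa(\fq),X_\fq)=\Hom_{S_\fq}(\kappa(\fq),H^b(X)_\fq).$$
So in this case $\depth_\fq X=b$ exactly when $\fq\in\Ass H^b(X)$.
\item[(b)] If $\fb\subset\fq$ is an ideal, then $\depth_\fq\RG_\fb X=\depth_\fq X$.
\item[(c)] If $R_\fq\neq 0$, then $\depth_\fq(X\Lo R)=\depth_\fq X-\pd_{S_\fq}R_\fq$.
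\end{itemize}
The first two are immediate. The third follows from the isomorphism
\begin{equation}\label{depth}
\RHom_{S_\fq}(\kappa(\fq),X_\fq\Lo R_\fq)\cong\RHom_{S_\fq}(\kappa(\fq),X_\fq)\otimes_{\kappa(\fq)}(\kappa(\fq)\Lo R_\fq),
\end{equation}
which holds because $R_\fq$ has a finite free resolution over $S_\fq$.

\bigskip
\begin{lem}\label{bottom}
Let $m$ be an integer and let $X=M_{\geq m}\Lo R$.
\begin{itemize}
\item[(i)] There is a finite set $\Sigma\subset\Spec S$ with the following property: if $X_\fq\in D^{\geq b}$ and $\fq\in\Ass H^b(X)$ for some $b$, then $\fq\in\Sigma$.
\item[(ii)] For every $b$, the set of primes $\fp$ with $X_\fp\in D^{\geq b}$ is open.
\item[(iii)] If $X_\fp\in D^{\geq b}$, then $H^b(X)_\fp$ has a finite-dimensional socle.
\end{itemize}
\end{lem}
\begin{proof}
Write $N=M_{\geq m}$. We first observe, by the argument of \cite{HS}, that for each ideal $\fb$ of $S$ the cohomology of $\RG_\fb N$ has finitely many associated primes. Let $K'$ be the Koszul cochain complex on a set of generators of $\fb$. Then $\RG_\fb N=\varinjlim F^e(K'\otimes K_{\geq m})$. So the total cohomology of $\RG_\fb N$ is a direct limit of modules $F^eH$, where $H$ is a fixed finitely generated module. An associated prime of a direct limit is associated to one of its terms, and $\Ass F^eH=\Ass H$ because the Frobenius map is flat and induces the identity on $\Spec S$. This proves the observation.

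For $0\leq s\leq c+r$ choose an ideal $\fb_s$ with
$$V(\fb_s)=\bigcup_{t\geq s}\Supp\Ext^t_S(R,S)=\{\fq:\ R_\fq\neq 0,\ \pd_{S_\fq}R_\fq\geq s\}.$$
Let $\Sigma$ be the finite set of all associated primes of the cohomology modules of the complexes $\RG_{\fb_s}N$.

Suppose that $X_\fq\in D^{\geq b}$ and $\fq\in\Ass H^b(X)$. Then $R_\fq\neq 0$. Put $s=\pd_{S_\fq}R_\fq$ and $G=\RG_{\fb_s}N$. If $\fq'$ is a prime with $\fb_s\subset\fq'\subset\fq$, then (b), (c) and (a) give
\begin{equation}\label{inequality}
\depth_{\fq'}G=\depth_{\fq'}N=\depth_{\fq'}X+\pd_{S_{\fq'}}R_{\fq'}\geq b+s,
\end{equation}
with equality for $\fq'=\fq$. In particular $G_\fq$ is not acyclic. Let $t$ be least with $H^t(G)_\fq\neq 0$, and let $\fq'\subset\fq$ be an associated prime of $H^t(G)$. Then $\fq'\supset\fb_s$ and $\depth_{\fq'}G=t$, so $t\geq b+s$ by \eqref{inequality}. Thus $G_\fq\in D^{\geq b+s}$ and $\depth_\fq G=b+s$. By (a), $\fq\in\Ass H^{b+s}(G)\subset\Sigma$. This proves (i).

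If $X_\fp\notin D^{\geq b}$, let $\fq\subset\fp$ be an associated prime of the lowest non-zero cohomology module of $X_\fp$. Then $X_\fq\notin D^{\geq b}$, and $\fq\in\Sigma$ by (i). So the complement of the set in (ii) is the finite union of the sets $V(\fq)$ with $\fq\in\Sigma$ and $X_\fq\notin D^{\geq b}$.

Finally, the non-zero cohomology modules of $N$ are among the modules $H^j_\fa(S)$, whose Bass numbers are finite \cite{HS}. Hence every $\Ext^j_{S_\fp}(\kappa(\fp),N_\fp)$ is finite-dimensional. By \eqref{depth} the same is true with $X$ in place of $N$, and (iii) follows from (a).
\end{proof}

\bigskip
\begin{thm}\label{main}
Let $S$ be a regular Noetherian ring of prime characteristic, let $c\geq 1$, and let $J\subset S$ be an ideal with $\pd_S S/J\leq c$. Let $R$ be $S/J$, or the quotient of $S/J$ by a regular sequence. For an ideal $I$ of $R$ and an integer $i$, put
$$Z_i=\bigcup_{j=i}^{i+c-1}\Supp H^j_I(R).$$
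\begin{itemize}
\item[(i)] $Z_i$ is closed in $\Spec R$.
\item[(ii)] Only finitely many associated primes of $H^{i+c}_I(R)$ lie outside $Z_i$.
\item[(iii)] For every $\fp\notin Z_i$, the module $H^{i+c}_I(R)_\fp$ has a finite-dimensional socle.
\end{itemize}
\end{thm}
\begin{proof}
Let $m=i+c+r$ and $X=M_{\geq m}\Lo R$. We identify $\Spec R$ with a closed subset of $\Spec S$. Applied over $S_\fp$, Theorem \ref{split} shows that a prime $\fp$ of $R$ lies outside $Z_i$ if and only if
$$(M_{<m}\Lo R)_\fp\in D^{<i}\qquad\text{and}\qquad X_\fp\in D^{\geq i+c}.$$
These conditions are open, by Lemma \ref{top} and Lemma \ref{bottom}(ii). This proves (i).

For such $\fp$, Theorem \ref{split} also gives $H^{i+c}_I(R)_\fp\cong H^{i+c}(X)_\fp$. So (ii) and (iii) follow from parts (i) and (iii) of Lemma \ref{bottom}.
\end{proof}

\begin{cor}\label{local}
Let $R$ be any Noetherian local ring of prime characteristic, and let $c=\max\{1,\ \edim R-\depth R\}$. Then statements \textup{(i)}, \textup{(ii)} and \textup{(iii)} of Theorem \ref{main} hold for every ideal $I$ of $R$ and every integer $i$.
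\end{cor}
\begin{proof}
By Cohen's structure theorem, $\widehat R=S/J$ with $S$ regular local of prime characteristic and $\dim S=\edim R$. The Auslander--Buchsbaum formula gives $\pd_S\widehat R\leq c$, so Theorem \ref{main} applies to $\widehat R$ and $I\widehat R$.

Since $H^j_{I\widehat R}(\widehat R)=H^j_I(R)\otimes\widehat R$, the closed set which the theorem provides is the preimage of $Z_i$. The faithfully flat map $\Spec\widehat R\to\Spec R$ is a topological quotient map, so $Z_i$ is closed.

Let $\fp\notin Z_i$, and let $\mathfrak P$ be a minimal prime of $\fp\widehat R$; it lies over $\fp$. If the socle of $H^{i+c}_I(R)_\fp$ has dimension $\mu$, then $H^{i+c}_{I\widehat R}(\widehat R)_{\mathfrak P}$ contains a direct sum of $\mu$ copies of the non-zero Artinian ring $\widehat R_{\mathfrak P}/\fp\widehat R_{\mathfrak P}$. Its socle therefore has dimension at least $\mu$. Hence $\mu$ is finite, and $\mu>0$ for only finitely many $\fp\notin Z_i$.
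\end{proof}

These results restrict where the known pathologies can occur. In prime characteristic, for instance, all but finitely many of the associated primes of the module $H^2_I(R)$ in \cite{K} must lie in the support of $H^1_I(R)$. A non-closed support can occur only inside a short gap:

\begin{cor}
Let $R$ and $c$ be as in Theorem \ref{main} or Corollary \ref{local}, and suppose that $\fp$ lies in the closure of $\Supp H^j_I(R)$ but not in $\Supp H^j_I(R)$. Then there are integers $a<j<b$ with $b-a\leq c$ such that $H^a_I(R)_\fp\neq 0$ and $H^b_I(R)_\fp\neq 0$.

In particular, if $R$ is a Cohen--Macaulay quotient of codimension two of a regular ring of prime characteristic, then $H^{j-1}_I(R)_\fp$ and $H^{j+1}_I(R)_\fp$ are both non-zero.
\end{cor}
\begin{proof}
Otherwise $j$ belongs to a run of $c$ consecutive degrees $i,\dots,i+c-1$ in which the local cohomology vanishes at $\fp$. Then $Z_i$ is a closed set which contains $\Supp H^j_I(R)$ and misses $\fp$.
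\end{proof}

\section{\bf An example}

In this section we show that the number $c$ in Theorem \ref{main}(i) cannot be lowered by more than two. The infinite set of primes comes, as in \cite{BM}, from a family of line bundles on an abelian variety which is torsion at infinitely many points but not generically. What we add is control of the projective dimension. We get this by collapsing a vector bundle in the manner of Kempf \cite{Ke}, and then passing from a module to an ideal.

Let $k$ be an algebraically closed field of prime characteristic and let $c\geq 4$. Let $E$ be an elliptic curve over $k$, let $A=E^c$, and let $T=\Spec R_0$ be a non-empty affine open subset of $E$. Let $\mathcal P$ be the line bundle $\mathcal O(\Delta-\{0\}\times T)$ on $E\times T$, where $\Delta$ is the diagonal, and let $P$ be its pull-back to $A\times T$ along the first projection $A\to E$. The restriction of $\mathcal P^r$ to the fibre over $t$ has degree zero, and is trivial exactly when $rt=0$.

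Let $L$ be the cube of an ample line bundle on $A$, pulled back to $A\times T$. The line bundles $L$ and $L\otimes P$ are very ample on each fibre. The vanishing theorem for abelian varieties \cite[\S 16]{Mu}, together with cohomology and base change, gives
\begin{equation}\label{vanishing}
H^j(A\times T,L^a\otimes P^r)=0\quad\text{if } a>0 \text{ and } j>0, \text{ or if } a<0 \text{ and } j<c .
\end{equation}
Choose $c+1$ sections of $L$ with no common zero. Choose also $c+1$ sections of $L\otimes P$ with no common zero on one fibre; after shrinking $T$, they have no common zero at all. The two sets of sections embed the total space
$$V=\Spec_{A\times T}\bigoplus_{a,b\geq 0}L^a\otimes(L\otimes P)^b$$
as a subbundle of $A\times\Spec S$, where
$$S=R_0[x_0,\dots,x_c,y_0,\dots,y_c].$$
So the projection $\rho\colon V\to\Spec S$ is projective. Let $Q$ be the pull-back of $L\otimes P$ to $V$, let $N=H^0(V,Q)$, and let $\fa=(x_0,\dots,x_c)\subset S$. The $S$-module $N$ is finitely generated.

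\bigskip
\begin{lem}\hfil\label{module}
\begin{itemize}
\item[(i)] $\pd_S N\leq c$.
\item[(ii)] For $2\leq j\leq c$, the module $H^j_\fa(N)$ is a torsion $R_0$-module, and its support in $T$ is the infinite set of torsion points of $E$ which lie in $T$.
\end{itemize}
\end{lem}
\begin{proof}
We have
$$H^j(V,Q)=\bigoplus_{a,b\geq 0}H^j(A\times T,L^{a+b+1}\otimes P^{b+1}),$$
which vanishes for $j>0$ by \eqref{vanishing}. So $\RG(V,Q)\cong N$.

The schemes $V$ and $\Spec S$ are smooth over $T$, of relative dimensions $c+2$ and $2c+2$. The canonical bundle of $A$ is trivial, so $\omega_{V/T}$ is the pull-back of $L\otimes(L\otimes P)$, and $Q^{-1}\otimes\omega_{V/T}$ is the pull-back of $L$. Grothendieck duality for $\rho$ gives
$$\Ext^j_S(N,S)\cong H^{j-c}(V,Q^{-1}\otimes\omega_{V/T})=\bigoplus_{a,b\geq 0}H^{j-c}(A\times T,L^{a+b+1}\otimes P^b).$$
By \eqref{vanishing} this vanishes for $j\neq c$. Since $S$ is regular, (i) follows.

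The preimage in $V$ of $\Spec S\setminus V(\fa)$ is obtained by allowing $a$ to range over all of $\mathbb Z$ in the definition of $V$. Hence for $2\leq j\leq c$,
$$H^j_\fa(N)\cong\bigoplus_{a\in\mathbb Z,\ b\geq 0}H^{j-1}(A\times T,L^{a+b+1}\otimes P^{b+1})\cong\bigoplus_{r\geq 1}H^{j-1}(A\times T,P^r),$$
where the second isomorphism holds because, by \eqref{vanishing}, only the terms with $a+b+1=0$ contribute.

Let $r\geq 1$. The generic point of $T$ is not a torsion point, so $H^0(E\times T,\mathcal P^r)=0$. The module $H^1(E\times T,\mathcal P^r)$ is finitely generated over $R_0$ and commutes with base change, so its support is the finite set $\{t\in T:\ rt=0\}$. By the K\"unneth formula,
$$H^{j-1}(A\times T,P^r)\cong H^1(E\times T,\mathcal P^r)\otimes_k H^{j-2}(E^{c-1},\mathcal O).$$
The last factor is non-zero for $2\leq j\leq c$, and (ii) follows.
\end{proof}

\bigskip
\begin{thm}\label{example}
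For every $c\geq 4$ there is an ideal $J$ of the regular $k$-algebra $S$ with $\pd_S S/J\leq c$ such that, for $R=S/J$ and $I=\fa R$, the union of the $c-3$ consecutive supports
$$\Supp H^2_I(R),\ \dots,\ \Supp H^{c-2}_I(R)$$
is not closed.
\end{thm}
\begin{proof}
Choose an exact sequence $0\to N_1\to G_0\to N\to 0$ with $G_0$ finitely generated and free. The module $N_1$ is torsion-free, and $\pd_S N_1\leq c-1$. Over a Noetherian normal domain, every finitely generated torsion-free module has a free submodule whose quotient is isomorphic to an ideal \cite[VII, \S4, no.~9, Theorem 6]{B}. So there is an exact sequence
$$0\lra G_1\lra N_1\lra J\lra 0$$
with $G_1$ free and $J$ an ideal of $S$. It follows that $\pd_S J\leq c-1$, and hence $\pd_S S/J\leq c$.

Since $H^j_\fa(S)=0$ for $j\leq c$, these two sequences and $0\to J\to S\to R\to 0$ give isomorphisms
$$H^j_\fa(N)\cong H^{j+1}_\fa(N_1)\cong H^{j+1}_\fa(J)\cong H^j_I(R)\qquad(j\leq c-2).$$
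By Lemma \ref{module}(ii), the image in $T$ of the union of supports in the statement contains infinitely many closed points but not the generic point. This image is not constructible, so by Chevalley's theorem the union is not closed.
\end{proof}

Thus, for $c\geq 4$, let $w$ be the least number such that the union of any $w$ or more consecutive supports is closed for every quotient $S/J$ of a regular ring of prime characteristic with $\pd_S S/J\leq c$. Then $w$ is $c-2$, $c-1$ or $c$. We do not know which of these it is.

\end{document}
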